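\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[Lyubeznik numbers after a single blow-up]{Lyubeznik numbers depend on the embedding after a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that the Lyubeznik numbers of the cone over an irreducible complex projective variety can change with the embedding. The example is the blow-up of $\bP^1\times\bP^1\times(\text{nodal cubic})$ along a smooth rational curve, and it is checked with one exact sequence in singular cohomology. Replacing the cubic by a quartic surface gives a normal example, which answers a question of Wang.
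\end{abstract}

\maketitle

\section{Introduction}

Lyubeznik \cite{L} used the Bass numbers of local cohomology modules to attach a table of integers to a local ring containing a field. Over the complex numbers these integers are closely tied to topology. The connection goes back to the work of Ogus \cite{O} on local cohomological dimension. It was made explicit for isolated singularities by Garc\'ia L\'opez and Sabbah \cite{GLS}, and by Blickle \cite{B} for singularities that are complete intersections away from a point.

We are concerned with the vertex of a cone. Let $X\subset\bP^{n-1}$ be a complex projective variety, and let $I\subset R=\bC[x_1,\dots,x_n]$ be the ideal of its affine cone $C(X)\subset\bC^n$. Regarding $\bC$ as the residue field of the origin, one puts
\[
\lambda_{k,j}(C(X))=\dim_\bC\Ext^k_R\big(\bC,H^{n-j}_I(R)\big).
\]
Lyubeznik asked whether these numbers are determined by $X$ alone. They are when $X$ is smooth \cite{GLS,S}, and the corresponding statement in positive characteristic holds for every $X$ \cite{Z}. Further positive results can be found in \cite{RWZ}. The first counterexamples, due to Reichelt, Saito and Walther \cite{RSW}, were reducible, and Wang \cite{W} built irreducible ones out of them. We keep Wang's terminology.

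\begin{defn}
A complex projective variety $X$ has \textbf{dependent Lyubeznik numbers} if, for some $k$ and $j$, two projective embeddings of $X$ give different values of $\lambda_{k,j}(C(X))$.
\end{defn}

Our purpose is to prove Wang's theorem directly, in the following explicit form.

\begin{theorem}\label{thm_main}
In every dimension $d\geq3$ there is an irreducible complex projective variety $X$ with dependent Lyubeznik numbers: $\lambda_{0,3}(C(X))$ equals $4$ for one embedding and $3$ for another.
\end{theorem}

The proof in \cite{W} has three layers. The first two come from \cite{RSW}: a formula for Lyubeznik numbers in terms of the perverse cohomology of the dualizing complex, and a reducible example of dimension at least six, which is a product of two glued varieties. The third realizes that example as the singular locus of an irreducible variety, using resolution of singularities, and extends the ample classes to it.

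Here we use no perverse sheaves, no auxiliary reducible example and no resolution theorem. For a local complete intersection of dimension at least three, a classical argument expresses $\lambda_{0,3}$ through $b_2(X)$ and the kernel of the hyperplane class on $H^1(X)$ (Proposition \ref{prop_Ogus}). One blow-up then produces a variety on which this kernel varies (Proposition \ref{prop_constr}).

Several ideas are borrowed. Detecting the embedding through a Gysin sequence is the method of \cite{RSW}. So is the device of making a rank depend on whether the ample class is proportional to a fixed divisor, such as the diagonal of $\bP^1\times\bP^1$; see \cite[Section 2.1]{RSW}. From \cite{W} we take the use of a nodal cubic to glue a variety to itself, together with the exact sequence of the normalization. The simplification comes from placing the jump on $H^1$, where ordinary cohomology suffices.

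Wang asked in \cite{W} whether a normal variety can have dependent Lyubeznik numbers. This is also listed as open in \cite{RSW}, and we know of no earlier answer. A variant of our construction settles it.

\begin{theorem}\label{thm_normal}
There is a normal irreducible complex projective fourfold $X$ such that $\lambda_{0,4}(C(X))$ equals $2$ for one embedding and $0$ for another.
\end{theorem}

Theorem \ref{thm_main} is proved in Sections \ref{sec_Ogus} and \ref{sec_nodal}. Section \ref{sec_normal} is needed only for Theorem \ref{thm_normal}. The cohomology of a space always means singular cohomology with complex coefficients.

\section{The formula of Ogus}\label{sec_Ogus}

The following formula is known. It combines the Gysin sequence with a comparison that originates in \cite{O}; see also \cite{B} and \cite[Theorem 3.1]{LSW}. We include the standard proof, which rests on two basic facts.
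\begin{itemize}
\item (Grothendieck \cite{G}) The algebraic de Rham complex of a smooth complex affine variety computes its singular cohomology.
\item (Kashiwara, see \cite[Section 1.6]{HTT}) If a module $M$ over the Weyl algebra $R\langle\partial_1,\dots,\partial_n\rangle$ is supported at the origin, then $M=\bC[\partial_1,\dots,\partial_n]\otimes_\bC\Hom_R(\bC,M)$.
\end{itemize}

\begin{prop}\label{prop_Ogus}
Let $X\subset\bP^{n-1}$ be a local complete intersection of pure dimension $d$, with hyperplane class $A\in H^2(X)$. For $2\leq j\leq d$,
\begin{align*}
\lambda_{0,j}(C(X))={}&\dim\coker\big(A:H^{j-3}(X)\to H^{j-1}(X)\big)\\
&+\dim\ker\big(A:H^{j-2}(X)\to H^{j}(X)\big).
\end{align*}
\end{prop}

\begin{proof}
Put $c=n-d-1$ and $U=\bC^n\setminus C(X)$. Choose generators $f_a$ of $I$. The \v Cech complex $R\to\bigoplus R_{f_a}\to\bigoplus R_{f_af_b}\to\cdots$ has cohomology $H^*_I(R)$. Replace each of its terms by its de Rham complex. The affine sets $\{f_a\neq0\}$ cover $U$, so by Grothendieck's theorem the resulting double complex computes $H^*(\bC^n,U)$. This gives a spectral sequence
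\[
E_2^{p,q}=H^p_{\mathrm{dR}}\big(H^q_I(R)\big)\Longrightarrow H^{p+q}(\bC^n,U),\qquad 0\leq p\leq n.
\]

Let $q>c$. Near each nonzero point of the cone, $I$ is generated by $c$ elements, so $H^q_I(R)$ is supported at the origin. Its de Rham complex is the Koszul complex of $\partial_1,\dots,\partial_n$. By Kashiwara's theorem, therefore, $E_2^{p,q}=0$ for $p\neq n$, and $E_2^{n,q}\cong\Hom_R(\bC,H^q_I(R))$. Since this holds for all $q>c$, no nonzero differential enters or leaves $E^{n,q}$, and all other terms of total degree $n+q$ vanish. Taking $q=n-j$ gives
\[
\lambda_{0,j}(C(X))=\dim H^{2n-j}(\bC^n,U)=\dim\widetilde H^{2n-j-1}(U).
\]

Let $K$ be the intersection of $C(X)$ with the unit sphere. Then $U$ deformation retracts onto the complement of $K$ in that sphere, so Alexander duality gives $\lambda_{0,j}(C(X))=\dim H^{j-1}(K)$. Finally, $K\to X$ is a circle bundle with Euler class $-A$, and the formula is read off from its Gysin sequence
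\[
H^{j-3}(X)\xrightarrow{\,A\,}H^{j-1}(X)\to H^{j-1}(K)\to H^{j-2}(X)\xrightarrow{\,A\,}H^j(X).\qedhere
\]
\end{proof}

\section{The nodal examples}\label{sec_nodal}

The next proposition lists what we need from the example.

\begin{prop}\label{prop_constr}
For every $d\geq3$ there is an irreducible projective variety $X$ of dimension $d$, with very ample classes $A_1$ and $A_2$, such that
\begin{enumerate}
\item\label{i1} $X$ is a local complete intersection;
\item\label{i2} $b_1(X)=1$ and $b_2(X)=4$;
\item\label{i3} $A_1:H^1(X)\to H^3(X)$ is zero, and $A_2:H^1(X)\to H^3(X)$ is injective.
\end{enumerate}
\end{prop}

Let $S=\bP^1\times\bP^{d-2}$, and let $D\subset S$ be a smooth connected divisor of bidegree $(1,1)$. For $d=3$ one can take the diagonal. Let $N\subset\bP^2$ be an irreducible cubic with a node $o$, and let $\bP^1\to N$ be its normalization, with $0$ and $\infty$ lying over $o$. Define
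\[
\pi:X\longrightarrow S\times N\quad\text{to be the blow-up along }Z=D\times\{o\},
\]
and call the exceptional divisor $E$. Like $S\times N$, the variety $X$ is irreducible and projective of dimension $d$. Since $Z$ is a Cartier divisor in $S\times\{o\}$, the strict transform of $S\times\{o\}$ is a copy of $S$. We write $i:S\to X$ for its inclusion, so that $i^*E=D$.

The ideal sheaf of $Z$ twisted by $\sO(1,1,1)$ is globally generated. A set of generating sections embeds $X$ in some $S\times N\times\bP^r$, with $\sO_{\bP^r}(1)$ restricting to $M=\pi^*\sO(1,1,1)(-E)$. Hence the line bundles
\[
A_1=\pi^*\sO(1,1,1)\otimes M,\qquad A_2=\pi^*\sO(1,2,1)\otimes M
\]
are very ample. We use the same letters for their classes. As $i^*M$ is trivial,
\begin{equation}\label{eq_A}
i^*A_1=[D],\qquad i^*A_2\notin\bC\cdot[D]\qquad\text{in }H^2(S).
\end{equation}

To compute the cohomology of $X$, let $Y$ be the blow-up of $S\times\bP^1$ along $D\times\{0,\infty\}$, with exceptional divisors $E_0$ and $E_\infty$. Let $i_0,i_\infty:S\to Y$ be the inclusions of the strict transforms of $S\times\{0\}$ and $S\times\{\infty\}$.

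\begin{lemma}\label{lem_glue}
There is a finite morphism $\nu:Y\to X$ whose fiber over $i(s)$ is $\{i_0(s),i_\infty(s)\}$ for every $s\in S$, and whose other fibers are single points.
\end{lemma}

\begin{proof}
The scheme-theoretic preimage of $Z$ in $S\times\bP^1$ is $D\times\{0,\infty\}$. So $S\times\bP^1\to S\times N$ lifts to a proper morphism $\nu:Y\to X$ over $S$, which is an isomorphism over $N\setminus\{o\}$. Near $o$, choose analytic coordinates on $\bP^2$ with $N=\{xy=0\}$, and let $t$ be a local equation of $D$. Over this neighborhood, $Y$ is the disjoint union of the blow-ups along $Z$ of the two branches $\{x=0\}$ and $\{y=0\}$ of $S\times N$, and $\nu$ maps each of them isomorphically onto the strict transform of that branch. In the blow-up coordinates $[\xi:\eta:\tau]=[x:y:t]$, these strict transforms are $\{\xi=0\}$ and $\{\eta=0\}$. They meet exactly in $\{\xi=\eta=0\}=i(S)$.
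\end{proof}

By the lemma, subtracting the values on the two branches gives an exact sequence of sheaves $0\to\bC_X\to\nu_*\bC_Y\to i_*\bC_S\to0$. Its long exact sequence is
\begin{equation}\label{eq_les}
\cdots\to H^k(X)\to H^k(Y)\xrightarrow{\ \rho\ }H^k(S)\xrightarrow{\ \delta\ }H^{k+1}(X)\to\cdots,\qquad\rho=i_0^*-i_\infty^*.
\end{equation}
As for any short exact sequence of sheaves of vector spaces on $X$, the maps commute with cup product by classes in $H^2(X)$.

\begin{proof}[Proof of Property (\ref{i1})]
The blow-up of $S\times\bP^2$ along $Z$ is smooth, and it contains $X$ as a divisor, namely the strict transform of $S\times N$.
\end{proof}

\begin{proof}[Proof of Property (\ref{i2})]
The formula for the cohomology of a smooth blow-up gives $H^1(Y)=0$ and
\[
H^2(Y)=H^2(S\times\bP^1)\oplus\bC\cdot[E_0]\oplus\bC\cdot[E_\infty]\cong\bC^5.
\]
In degree zero $\rho$ vanishes, so \eqref{eq_les} shows that $\delta(1)$ is a basis of $H^1(X)$. In degree two, $\rho$ kills $H^2(S\times\bP^1)$ and sends $[E_0]$ and $[E_\infty]$ to $[D]$ and $-[D]$. Thus
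\begin{equation}\label{eq_image}
\rho\big(H^2(Y)\big)=\bC\cdot[D].
\end{equation}
Since $H^1(S)=0$, we get $b_2(X)=5-1=4$.
\end{proof}

\begin{proof}[Proof of Property (\ref{i3})]
For $A\in H^2(X)$ we have $A\cup\delta(1)=\delta(i^*A)$. By \eqref{eq_les} and \eqref{eq_image}, this vanishes exactly when $i^*A$ is a multiple of $[D]$. Now apply \eqref{eq_A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Embed $X$ by $A=A_1$ or $A=A_2$. Proposition \ref{prop_Ogus} with $j=3$ gives
\[
\lambda_{0,3}(C(X))=b_2(X)-1+\dim\ker\big(A:H^1(X)\to H^3(X)\big).
\]
By Proposition \ref{prop_constr}, this is $4$ for $A_1$ and $3$ for $A_2$.
\end{proof}

\begin{rmk}\label{rmk_k}
The numbers shown to vary in \cite{RSW,W} have $k\geq2$. Such numbers vary in our examples too. For a local complete intersection of dimension $d$, one has $\lambda_{k,d+1}=\lambda_{0,d+2-k}$ for $2\leq k\leq d$ by \cite[Proposition 1.6]{RSW}. So $\lambda_{d-1,d+1}(C(X))$ also takes the values $4$ and $3$, and every $k\geq2$ occurs as $d$ varies.
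\end{rmk}

\section{The normal example}\label{sec_normal}

We now replace the node by a normal surface singularity. Let $\Gamma=\{f=0\}\subset\bP^2$ be a smooth cubic, let $\{g=0\}$ be a quartic meeting it transversally, and put
\[
N=\{wf(x,y,z)+g(x,y,z)=0\}\subset\bP^3,\qquad o=\{x=y=z=0\}.
\]
At a singular point of $N$ we have $f=g=0$ and $w\,df+dg=0$, so by transversality $o$ is the only one. The blow-up $\widetilde N$ of $N$ at $o$ has the smooth curve $\Gamma$ as its exceptional Cartier divisor, and is therefore smooth. Projection from $o$ shows that $\widetilde N$ is rational, so it has no cohomology in odd degrees.

Let $S=\bP^1\times\bP^1$, with diagonal $D$, and let $X$ be the blow-up of $S\times N$ along $D\times\{o\}$. Define $E$, $i:S\to X$, $A_1$ and $A_2$ as in Section \ref{sec_nodal}. For the same reasons as there, $X$ is an irreducible divisor in a smooth projective fivefold, $A_1$ and $A_2$ are very ample, and \eqref{eq_A} holds. Let $Y$ be the blow-up of $S\times\widetilde N$ along $D\times\Gamma$. It is smooth. Its exceptional divisor $F$ meets the strict transform $T\cong S\times\Gamma$ of $S\times\Gamma$ transversally, along $D\times\Gamma$.

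\begin{lemma}\label{lem_res}
There is a morphism $\nu:Y\to X$ that restricts to an isomorphism $Y\setminus T\to X\setminus i(S)$ and to the projection $T\to S\cong i(S)$. The variety $X$ is normal.
\end{lemma}

\begin{proof}
Let $J$ and $J'$ be the ideal sheaves of $S\times\{o\}$ and $D\times\{o\}$ in $S\times N$. The blow-up of $JJ'$ can be formed in two orders. Blowing up $J$ gives $S\times\widetilde N$, where $J'$ becomes the ideal of $D\times\Gamma$; so the result is $Y$. Blowing up $J'$ gives $X$, where $J$ becomes the product of $\sO(-E)$ and the ideal of $i(S)$. Hence $Y$ is the blow-up of $X$ along $i(S)$. On $Y$, the ideals $J$ and $\sO(-E)$ become $\sO(-T-F)$ and $\sO(-F)$, so the preimage of $i(S)$ is $T$. All these maps commute with the projections to $S$, and the first assertion follows. In particular, the local complete intersection $X$ is smooth outside a subset of codimension two. It is normal by Serre's criterion.
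\end{proof}

We use one further result, the hard Lefschetz theorem of de Cataldo and Migliorini \cite[Theorem 2.3.1]{dCM}. Let $\nu:Y\to X$ be a surjective morphism of projective varieties, with $Y$ smooth of dimension $m$. Suppose that $\nu$ is semismall: for every $k$, the set of points with a $k$-dimensional fiber is empty or has dimension at most $m-2k$. Then $(\nu^*A)^r:H^{m-r}(Y)\to H^{m+r}(Y)$ is bijective for every ample $A$ and every $0\leq r\leq m$. The map of Lemma \ref{lem_res} is semismall, since $m=4$ and its positive-dimensional fibers are curves lying over a surface.

\begin{proof}[Proof of Theorem \ref{thm_normal}]
Lemma \ref{lem_res} gives $H^*(X,i(S))\cong H^*(Y,T)$, and hence a Mayer--Vietoris sequence
\[
\cdots\to H^k(X)\to H^k(Y)\oplus H^k(S)\xrightarrow{\ \rho_k\ }H^k(S\times\Gamma)\xrightarrow{\ \delta\ }H^{k+1}(X)\to\cdots,
\]
compatible with cup product by classes in $H^2(X)$. The map $\rho_0$ is onto, and the source of $\rho_1$ is zero. The map $\rho_2$ is onto, because its target is $H^2(S)\oplus H^2(\Gamma)$ and an ample class of $Y$ has nonzero degree on $\Gamma$. Since $H^3(S\times\widetilde N)=0$, the Gysin map of $F$ identifies $H^3(Y)$ with $H^1(F)=H^1(\Gamma)$. By transversality, $\rho_3$ is then the injection
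\[
H^1(\Gamma)\to H^2(S)\otimes H^1(\Gamma),\qquad\gamma\mapsto[D]\otimes\gamma.
\]
It follows that $H^1(X)=H^3(X)=0$. Also, since $H^2(S)$ injects into $H^2(S\times\Gamma)$, the map $\gamma\mapsto\delta(1\otimes\gamma)$ identifies $H^1(\Gamma)\cong\bC^2$ with the kernel of $\nu^*:H^2(X)\to H^2(Y)$.

Embed $X$ by $A=A_1$ or $A=A_2$. By Proposition \ref{prop_Ogus},
\[
\lambda_{0,4}(C(X))=\dim\ker\big(A:H^2(X)\to H^4(X)\big).
\]
By hard Lefschetz, $\nu^*A$ is injective on $H^2(Y)$, so this kernel lies in the kernel of $\nu^*$. For $\gamma\neq0$, the class $A\cup\delta(1\otimes\gamma)=\delta(i^*A\otimes\gamma)$ vanishes exactly when $i^*A$ is a multiple of $[D]$. By \eqref{eq_A}, the kernel has dimension $2$ for $A_1$ and $0$ for $A_2$.
\end{proof}

Theorem \ref{thm_main} and Remark \ref{rmk_k} give a varying $\lambda_{k,j}$ for every $k\neq1$. Our examples cannot reach the remaining row, since $\lambda_{1,j}(C(X))=0$ for every local complete intersection $X$ of positive dimension \cite[Proposition 1.6]{RSW}.

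\begin{question}
Can $\lambda_{1,j}(C(X))$ take different values for two embeddings of an irreducible complex projective variety $X$?
\end{question}

\end{document}
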